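# The star-triangle relation, lens lattice models, and the central charge 3r/(r+2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lens elliptic and lens hyperbolic solutions of the star-triangle relation define lattice models with positive Boltzmann weights, for each integer $r\ge1$. We determine the largest eigenvalue of the transfer matrix of the elliptic model, for every width and throughout the physical regime, with no analyticity assumption. It is given by $r$ coupled nonlinear integral equations. We deduce that the hyperbolic model of Gahramanov and Kels has effective central charge $3r/(r+2)$, the value for parafermionic Liouville theory. We also prove that the massive scaling limit of the eigenvalue is governed by the staircase equations of Dorey and Ravanini, and that their plateaus are the central charges of $su(2)$ coset models.

## 1. Introduction

The gauge/YBE correspondence has produced many lattice models whose star-triangle relations are equalities of supersymmetric partition functions [3, 6]. Two of the most general ones with positive weights come from the lens space $S^3/\mathbb Z_r$. These are the elliptic model of Kels [2], and its hyperbolic limit, introduced by Gahramanov and Kels [1]. For $r=1$ they reduce to the master solution of Bazhanov and Sergeev [4], and to Spiridonov's extension [6] of the Faddeev-Volkov model [5].

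Much less is known about these models than about the identities behind them. Their bulk free energy is obtained in [1, 2, 4] from inversion relations, under an analyticity assumption, and it does not identify the behaviour at large distances. The Faddeev-Volkov model is a lattice form of Liouville and sinh-Gordon theory, and it was asked in [1] what becomes of this connection for $r>1$. Sarkissian and Spiridonov [7] later noticed that the special function in the hyperbolic weights also appears in parafermionic Liouville theory [8]. We know of no calculation, even a heuristic one, of the central charge of the lattice model for $r>1$.

The main result of this paper is that the transfer matrix of the hyperbolic model, on a cylinder with $L$ spins in each row, satisfies
$$\log\|\mathsf T^h_L(\alpha)\|=\frac{3r}{r+2}\cdot\frac{\pi\sin(\pi\alpha/\eta)}{12L}+o(L^{-1}).$$
This is the finite-size correction of a conformal field theory [9] with effective central charge $3r/(r+2)$, that of a free boson together with $\mathbb Z_r$ parafermions. For $r=2$ it is the value $3/2$ of super-Liouville theory. The formula follows from an exact solution of the elliptic model at finite width, which also gives the massive scaling function.

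Several ingredients have precedents. Our functional relation is a lens elliptic analogue of the quantum Wronskian of Al. Zamolodchikov [10], which Bytsko and Teschner derived for the lattice sinh-Gordon model [13]; see also [14]. Passing from such relations to integral equations and dilogarithms is a standard method [15]. Uniqueness for equations of this type is studied in [16]. The limiting equations and their plateaus were proposed by Al. Zamolodchikov for $r=1$ [11], and by Dorey and Ravanini in general [12]. The step that is usually assumed in this method is that the eigenvalues have no zeros in a strip, and here that step is proved. Rigorous results on the large-distance behaviour of an interacting integrable model have been obtained by other methods for the six-vertex model [17, 18].

Section 2 defines the models and Section 3 states the results. Section 4 derives the functional relations, Section 5 solves them for the largest eigenvalue, and Section 6 takes the scaling limit. Appendix A collects properties of the special functions, and Appendix B treats the hyperbolic limit of the transfer matrix.

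## 2. The lens lattice models

### 2.1. The elliptic case

Fix $r\ge1$. The physical regime is $\operatorname{Im}\sigma>0$, $\tau=-\bar\sigma$. Put
$$p=e^{2\pi i\sigma},\quad q=e^{2\pi i\tau}=\bar p,\quad h=\frac{\sigma+\tau}2,\quad \eta=\pi\operatorname{Im}h,\quad P=\frac{\pi^2}{2\eta},\quad\theta_0=\frac{\pi\operatorname{Re}\sigma}{2\operatorname{Im}\sigma}.$$
Let $\{m\}$ be the $r$-periodic function on $\mathbb Z$ equal to $m(r-m)$ for $0\le m\le r$. For $m$ in this range define
$$u_{m,k}=\frac{p^{mk}}{1-p^{rk}}+\frac{q^{(r-m)k}}{1-q^{rk}},$$
$$\log\Gamma(z,m)=\frac{\pi i\{m\}}{2r}\Big(2h-2z+\frac{(1+\tau-\sigma)(2m-r)}3\Big)+\sum_{k\ge1}\frac{u_{m,k}w^k-u_{r-m,k}(pq/w)^k}{k(1-(pq)^k)},\tag{2.1}$$
$$\log\kappa_m(a)=\frac{\{m\}}{4r}\log pq+\sum_{k\ge1}\frac{u_{m,k}w^k+u_{r-m,k}(pq/w)^k}{k(1+(pq)^k)}.\tag{2.2}$$
Here $w=e^{2\pi iz}$ in (2.1), $w=e^{4\pi ia}$ in (2.2), and $pq<|w|<1$. Both $\Gamma$ and $\kappa$ are continued meromorphically, and extended $r$-periodically in $m$. The function $\Gamma$ is the lens elliptic gamma function of [1, 19].

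Bold letters denote pairs $\mathbf z=(z,m)\in\mathbb C\times\frac12\mathbb Z$, and $\mathbf z\equiv0$ means $z\in\mathbb Z$, $m\in r\mathbb Z$. Put
$$\mathbf p=(\sigma,-1),\qquad\mathbf q=(\tau,1),\qquad\mathbf h=(h,0).$$
A sign $\pm$ in the argument of $\Gamma$ denotes the product over both choices.

The spins of the model lie in $X_0$, where $X_\varepsilon=(\mathbb R/\mathbb Z)\times(\frac\varepsilon2+\mathbb Z)/r\mathbb Z$ for $\varepsilon\in\mathbb Z_2$. The space $X_1$ is auxiliary. Define
$$S(\mathbf x)=\frac1{\Gamma(\pm2\mathbf x)}\ge0,\qquad d\mu=\frac\lambda2S(\mathbf x)\,dx,\qquad W_{\mathbf a}(\mathbf x,\mathbf y)=\Gamma(\mathbf a\pm\mathbf x\pm\mathbf y),$$
where $\lambda=(p^r;p^r)_\infty(q^r;q^r)_\infty$. Integrals include the sum over the discrete component. They are always taken over the space $X_\varepsilon$ for which the second arguments of $\Gamma$ are integers.

For $\mathbf a_1+\mathbf a_2+\mathbf a_3=\mathbf h$ and $\operatorname{Im}a_i>0$, the star-triangle relation reads
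$$\int\prod_{i=1}^3W_{\mathbf a_i}(\mathbf x_i,\mathbf z)\,d\mu(\mathbf z)=\prod_i\Gamma(2\mathbf a_i)\prod_{i<j}W_{\mathbf a_i+\mathbf a_j}(\mathbf x_i,\mathbf x_j).\tag{2.3}$$
For $X_0$ this is proved in [2], and for $X_1$ in [20]. In the present normalisation the two cases are the $A_1\leftrightarrow A_0$ transformation of [19, Theorem 3.1], with $Z=0$ and $Y=0,1$.

Let $\mathcal H_\varepsilon=L^2(X_\varepsilon^L,\mu^{\otimes L})$. For $\mathbf a=(a,n/2)$ with $0<\operatorname{Im}a<\operatorname{Im}h$, let $T_n(a):\mathcal H_\varepsilon\to\mathcal H_{\varepsilon+n}$ have the kernel
$$\prod_{j\in\mathbb Z_L}W_{\mathbf a}(\mathbf x_j,\mathbf z_j)\,W_{\mathbf h-\mathbf a}(\mathbf x_{j+1},\mathbf z_j).\tag{2.4}$$
It has period $2r$ in both $n$ and $a$. The diagonal-to-diagonal transfer matrix of the square lattice model, normalised as in [1, 2], is
$$\mathsf T_L(\alpha)=\kappa_0(a)^{-L}\,T_0(a)\big|_{\mathcal H_0},\qquad a=i(\eta-\alpha)/\pi,\quad0<\alpha<\eta.$$

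### 2.2. The hyperbolic case

Let $\omega_2=\bar\omega_1$, with crossing parameter $\eta=\operatorname{Re}\omega_1>0$, and let $0<\alpha<\eta$. For $0\le m\le r$ define
$$u_m(s)=\frac{e^{(r-2m)\omega_1s}}{2\sinh r\omega_1s}+\frac{e^{-(r-2m)\omega_2s}}{2\sinh r\omega_2s},\qquad F_m(s)=\frac{u_m(s)\sinh2\alpha s}{s\sinh2\eta s},$$
$$f_m(x)=\mathrm{p.v.}\!\int_{\mathbb R}\Big(F_m(s)e^{2isx}-\frac\alpha{r\omega_1\omega_2s^2}\Big)ds,\qquad\log\kappa^h(\alpha)=\int_0^\infty\Big(\frac{u_0(s)\sinh4\alpha s}{s\sinh4\eta s}-\frac\alpha{r\omega_1\omega_2s^2}\Big)ds.$$
The spins range over $\mathbb R\times\mathbb Z_r$, as in the sum/integral of [1, Appendix B]. Up to $x\to-x$, the weights of [1] are
$$W^h_\alpha=\frac{e^{f_{m-m'}(x-x')+f_{m+m'}(x+x')}}{\kappa^h(\alpha)},\qquad d\mu^h=\frac2{r|\omega_1|}\Big|\sinh\frac{2\pi}r\Big(\frac x{\omega_1}+im\Big)\Big|^2dx.$$
The transfer matrix $\mathsf T^h_L(\alpha)$ has the kernel $\prod_jW^h_\alpha(\mathbf x_j,\mathbf z_j)W^h_{\eta-\alpha}(\mathbf x_{j+1},\mathbf z_j)$ with respect to $\mu^h$.

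## 3. Exact solution and central charge

Let $K(\theta)=1/(2\pi\cosh\theta)$. For functions $\ell_n(\theta)$ on $\mathbb Z_r\times\mathbb R$, put
$$(\mathbf K\ell)_n(\theta)=(K*\ell_{n-1})(\theta+\theta_0)+(K*\ell_{n+1})(\theta-\theta_0).$$
For a given $D:\mathbb R\to[0,\infty]$, consider the equations
$$\ell_n=\log\big(1+\exp[(\mathbf K\ell)_n-\delta_{n,0}D]\big),\qquad n\in\mathbb Z_r.\tag{3.1}$$

**Theorem 1.** *Let $r,L\ge1$ and $\operatorname{Im}\sigma>0$. For*
$$D(\theta)=-L\sum_{k\in\mathbb Z}\log\tanh^2\frac{\theta-kP}2,\tag{3.2}$$
*the equations (3.1) have exactly one bounded solution. The largest eigenvalue of $\mathsf T_L(\alpha)$ equals its norm, and*
$$\log\|\mathsf T_L(\alpha)\|=\int_{\mathbb R}\frac{\ell_0(\theta)\,d\theta}{2\pi\cosh(\theta-i\gamma)},\qquad\gamma=\frac\pi2-\frac{\pi\alpha}\eta.\tag{3.3}$$

Write $c_k=3k/(k+2)$.

**Theorem 2.** *For all $r\ge1$, $\omega_2=\bar\omega_1$ and $0<\alpha<\eta$, the operator $\mathsf T^h_L(\alpha)$ is bounded, and*
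$$\lim_{L\to\infty}L\log\|\mathsf T^h_L(\alpha)\|=\frac{\pi c_r}{12}\sin\frac{\pi\alpha}\eta.$$

In the rhombic embedding of the lattice [5], one row consists of $2L$ unit rhombi with angle $\pi\alpha/\eta$. It has circumference $2L$ and height $\sin(\pi\alpha/\eta)$. Theorem 2 is therefore the law $\frac{\pi c}6\cdot\frac{\text{height}}{\text{circumference}}$ of [9], with $c=c_r$.

**Theorem 3.** *For $\rho>0$ and $D=\rho\cosh\theta$, the equations (3.1) have exactly one bounded solution. Put*
$$c(\rho)=\frac3{\pi^2}\int_{\mathbb R}\rho\cosh\theta\;\ell_0(\theta)\,d\theta,\qquad c(0)=c_r.$$

*(i) Fix $\theta_0$ and $\alpha/\eta$. If $L\to\infty$ and $8Le^{-P/2}\to\rho\in[0,\infty)$, then*
$$L\log\|\mathsf T_L(\alpha)\|\to\frac{\pi c(\rho)}{12}\sin\frac{\pi\alpha}\eta.$$
*Moreover $c(\rho)\to c_r$ as $\rho\to0$.*

*(ii) Let $l\ge1$ be an integer, and $l-1<x<l$. If $\theta_0\to\infty$ with $\log(2/\rho)=xr\theta_0/2$, then*
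$$c(\rho)\to c_r+c_{lr}-c_{(l+1)r}.$$

The last number is the central charge of the coset $su(2)_r\times su(2)_{lr}/su(2)_{(l+1)r}$. For $r=1$ these cosets are the unitary minimal models.

## 4. Functional relations

### 4.1. Commuting transfer matrices

Define the star weight
$$V_{\mathbf a,\mathbf b}(\mathbf x,\mathbf y;\mathbf x',\mathbf y')=\int W_{\mathbf a}(\mathbf x,\mathbf z)W_{\mathbf h-\mathbf b}(\mathbf y,\mathbf z)W_{\mathbf h-\mathbf a}(\mathbf x',\mathbf z)W_{\mathbf b}(\mathbf y',\mathbf z)\,d\mu(\mathbf z).$$
After a cyclic relabelling of the $\mathbf y_j$, the product of the transfer matrices with parameters $\mathbf a$ and $\mathbf b$ has the kernel
$$\prod_jV_{\mathbf a,\mathbf b}(\mathbf x_j,\mathbf y_j;\mathbf x_{j+1},\mathbf y_{j+1}).\tag{4.1}$$
For $\operatorname{Im}b>\operatorname{Im}a$, apply (2.3) to either integral in
$$\iint W_{\mathbf a}(\mathbf x,\mathbf z)W_{\mathbf h-\mathbf b}(\mathbf y,\mathbf z)W_{\mathbf b-\mathbf a}(\mathbf z,\mathbf w)W_{\mathbf h-\mathbf b}(\mathbf x',\mathbf w)W_{\mathbf a}(\mathbf y',\mathbf w)\,d\mu(\mathbf z)\,d\mu(\mathbf w).$$
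This gives $W_{\mathbf h+\mathbf a-\mathbf b}(\mathbf x,\mathbf y)V_{\mathbf b,\mathbf a}=W_{\mathbf h+\mathbf a-\mathbf b}(\mathbf x',\mathbf y')V_{\mathbf a,\mathbf b}$. The extra weights cancel in (4.1). By analytic continuation, all the $T_n(a)$ commute. They also commute with the cyclic shift $\mathcal C$, and (2.4), (A.1) give
$$T_n(a)^t=T_{-n}(h-a)\,\mathcal C,\qquad T_n(a)^*=T_n(h+\bar a)\,\mathcal C.\tag{4.2}$$
In particular they are normal.

For imaginary $a$, the kernel of $T_0(a)$ is continuous and strictly positive. Thus the largest eigenvalue of $T_0(h/2)$ on $\mathcal H_\varepsilon$ is simple, with a positive, shift invariant unit eigenfunction $\psi_\varepsilon$. This is an eigenfunction of every $T_n(a)$ with $n$ even. Being positive, it belongs to the largest eigenvalue of $T_0(a)$ for every imaginary $a$. Put $\Psi=\psi_0+\psi_1\in\mathcal H_0\oplus\mathcal H_1$.

**Lemma 1.** *Suppose that $(\psi_1,T_1(a)\psi_0)$ and $(\psi_0,T_1(a)\psi_1)$ both have positive real part for some $a$. Then $\Psi$ is a joint eigenvector of all the transfer matrices.*

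*Proof.* By commutativity, the largest eigenvalues of $T_0(h/2)$ in the two sectors coincide. Hence the span of $\psi_0,\psi_1$ is invariant under all the $T_n$. For even $n$ they act on it diagonally and commute with $T_1(a)$, so they act as scalars. For odd $n$ they are commuting off-diagonal matrices, so the ratio of their two entries is a common constant. By (4.2) the family is closed under transposition, so this ratio is $\pm1$. The hypothesis excludes $-1$. ∎

For the rest of this section assume that $T_n(a)\Psi=\Lambda_n(a)\Psi$, and put
$$Q_n(\theta)=\Lambda_n(a)/\kappa_n(a)^L,\qquad a=h/2+\eta\theta/\pi^2.$$
These functions have a real period and are holomorphic for $|\operatorname{Im}\theta|<\pi/2$. By (4.2) they are real on $\mathbb R$.

### 4.2. Analytic continuation

Let the $\mathbf t_i$ be generic, with small positive imaginary parts. Let $f$ be holomorphic for $|\operatorname{Im}z|<\frac12\operatorname{Im}h$, and suppose that the integrand below is periodic. Moving the contour and using (A.2) gives
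$$\int f(\mathbf z)\prod_i\Gamma(\mathbf t_i\pm\mathbf z)\,d\mu=\int_{\operatorname{Im}z=\frac13\operatorname{Im}h}\!\!f(\mathbf z)\prod_i\Gamma(\mathbf t_i\pm\mathbf z)\,d\mu+\sum_i\frac{\prod_{k\ne i}\Gamma(\mathbf t_k\pm\mathbf t_i)}{2\,\Gamma(-2\mathbf t_i)}f(\mathbf t_i).\tag{4.3}$$
The integral on the right is holomorphic for $|\operatorname{Im}t_i|<\frac14\operatorname{Im}h$.

**Lemma 2.** *Each $Q_n$ extends holomorphically to $|\operatorname{Im}\theta|<3\pi/4$.*

*Proof.* The eigenvalue equation for $T_0(h/2)$ shows that $\Psi$ is holomorphic for $|\operatorname{Im}z_j|<\frac12\operatorname{Im}h$. Evaluate $T_n(a)\Psi$ at spins with $2x_j\notin\mathbb Z$. Apply (4.3) to each $\mathbf z_j$, with $\mathbf t_1=\mathbf a+\mathbf x_j$ and $\mathbf t_2=\mathbf a-\mathbf x_j$. For $|\operatorname{Im}a|<\frac14\operatorname{Im}h$, the only singular factor in a residue is $\Gamma(2\mathbf a)$. So $\Lambda_n$ has poles only at $2\mathbf a\equiv0$, of order at most $L$. These are cancelled by the poles of $\kappa_n^L$ (Appendix A). The other edge of the strip follows by Schwarz reflection. ∎

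### 4.3. The quantum Wronskian

The theta functions $[\mathbf z]$, $[\mathbf z]'$ and the exponential $\mathsf e(\mathbf z)$ are defined in Appendix A. Put $g(\mathbf x,\mathbf y)=[\mathbf x+\mathbf y][\mathbf x-\mathbf y]$.

**Lemma 3.** *As meromorphic functions,*
$$g(\mathbf x,\mathbf y)\,V_{\mathbf a,\mathbf a+\mathbf h}=(pq)^{1/2r}\,g(\mathbf x',\mathbf y')\,V_{\mathbf a+\mathbf p/2,\,\mathbf a+\mathbf q/2}.\tag{4.4}$$

*Proof.* Let $\Pi_1(\mathbf z)$ and $\Pi_2(\mathbf z)$ be the products of four weights in the two integrals. Introduce two quadruples, each with sum zero:
$$\mathbf t=(\mathbf a+\mathbf x,\ \mathbf a-\mathbf x,\ -\mathbf a+\mathbf y,\ -\mathbf a-\mathbf y),$$
$$\mathbf s=(\tfrac{\mathbf q}2-\mathbf a+\mathbf x',\ \tfrac{\mathbf q}2-\mathbf a-\mathbf x',\ \mathbf a-\tfrac{\mathbf q}2+\mathbf y',\ \mathbf a-\tfrac{\mathbf q}2-\mathbf y').$$
Equations (A.3) and (A.4) give
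$$\begin{aligned}
W_{\mathbf a}(\mathbf x,\mathbf z)W_{-\mathbf a}(\mathbf y,\mathbf z)\prod_i[\mathbf t_i+\mathbf z]&=\mathsf e(-2\mathbf z)\,W_{\frac{\mathbf p}2+\mathbf a}(\mathbf x,\mathbf z+\tfrac{\mathbf p}2)W_{\frac{\mathbf p}2-\mathbf a}(\mathbf y,\mathbf z+\tfrac{\mathbf p}2),\\
W_{\mathbf h-\mathbf a}(\mathbf x',\mathbf z-\tfrac{\mathbf p}2)W_{\mathbf h+\mathbf a}(\mathbf y',\mathbf z-\tfrac{\mathbf p}2)&=\mathsf e(\mathbf q-2\mathbf a)\,W_{\frac{\mathbf q}2-\mathbf a}(\mathbf x',\mathbf z)W_{\frac{\mathbf q}2+\mathbf a}(\mathbf y',\mathbf z)\prod_i[\mathbf s_i-\mathbf z],\\
\mathsf e(\mathbf p-2\mathbf z)[2\mathbf z-\mathbf p]'&=-\mathsf e(\tfrac{\mathbf p}2)[2\mathbf z]'.
\end{aligned}$$
Therefore the substitution $\mathbf z\to\mathbf z-\mathbf p/2$ takes the periodic function $[2\mathbf z]'\,\Pi_1\prod_i[\mathbf t_i+\mathbf z]$ to
$$-\mathsf e(\tfrac{\mathbf p}2+\mathbf q-2\mathbf a)\,[2\mathbf z]'\,\Pi_2\prod_i[\mathbf s_i-\mathbf z].$$
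For generic parameters, these two functions have the same integral over contours that separate the upward and downward sequences of poles. Replace each by its even part, using (A.5) and $S=-[2\mathbf z][2\mathbf z]'$. The result is
$$[2\mathbf a]\,g(\mathbf x,\mathbf y)\,V_{\mathbf a,\mathbf a+\mathbf h}=\mathsf e(\tfrac{\mathbf p}2+\mathbf q-2\mathbf a)\,[\mathbf q-2\mathbf a]\,g(\mathbf x',\mathbf y')\,V_{\mathbf a+\mathbf p/2,\,\mathbf a+\mathbf q/2}.$$
Finally, $[\mathbf q-2\mathbf a]=\mathsf e(2\mathbf a-\mathbf q/2)[2\mathbf a]$ and $\mathsf e(\mathbf h)=(pq)^{1/2r}$. ∎

**Proposition 4.** *Let $D_n$ be the function (3.2) if $r$ divides $n$, and zero otherwise. For $|\operatorname{Im}\theta|<\pi/4$,*
$$Q_n(\theta-\tfrac{i\pi}2)\,Q_n(\theta+\tfrac{i\pi}2)=1+Y_n(\theta),\qquad Y_n(\theta)=e^{-D_n(\theta)}\,Q_{n-1}(\theta+\theta_0)\,Q_{n+1}(\theta-\theta_0).\tag{4.5}$$

*Proof.* Fix a generic real $a$ and generic spins $\mathbf x_j$. We compute $T_n(a+i\epsilon)T_n(a+h-i\epsilon)\Psi$ at these spins as $\epsilon\downarrow0$. Let $V_\epsilon$ be the corresponding star weight.

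Apply (4.3) to $V_\epsilon$, with the four $\mathbf t_i$ of Lemma 3 shifted by $i\epsilon$. The apparent poles at $\mathbf t_i\equiv\mathbf t_k$ cancel, since $V_\epsilon$ is regular there for $\epsilon>0$. The remaining poles are simple, at $(2i\epsilon,0)\pm\mathbf x\pm\mathbf y\equiv0$. Let $d$ be the distance from $\mathbf y$ to $\{\mathbf x,-\mathbf x\}$, taken to be $1$ on circles containing neither point. Define $d'$ similarly from $\mathbf x',\mathbf y'$. Then
$$V_\epsilon=\frac{H_0+\epsilon H_1}{d^2+4\epsilon^2},\qquad H_0=d^2\,V_{\mathbf a,\mathbf a+\mathbf h},$$
where $H_1$ is bounded, and is continuous at $\epsilon=d=d'=0$. For real spins the only zeros of $g$ are simple zeros at $d=0$. So (4.4) gives $|H_0|\le Cdd'$.

At $d=d'=0$, the two weights containing $\mathbf x',\mathbf y'$ have product $1+O(\epsilon)$. Each of the four residues in (4.3) is then asymptotic to $\frac12\Gamma(2i\epsilon,0)\Gamma(\pm2\mathbf a)/S(\mathbf x)$. Hence
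$$H_1\big|_{\epsilon=d=d'=0}=\frac{2\,\Gamma(\pm2\mathbf a)}{\pi\lambda S(\mathbf x)}.\tag{4.6}$$

Expand (4.1) as a sum over the set $J\subset\mathbb Z_L$ of factors in which $\epsilon H_1$ is chosen, and integrate against $\Psi(\mathbf y)$.

* For $J=\emptyset$, the factors $g$ in (4.4) cancel around the row. By dominated convergence the limit is $(pq)^{L/2r}\,T_{n-1}(a+\frac\sigma2)T_{n+1}(a+\frac\tau2)\Psi$.
* For $J=\mathbb Z_L$, each $\epsilon/(d_j^2+4\epsilon^2)$ tends to a point mass $\pi/2$ at each of $\pm\mathbf x_j$. By (4.6) the limit is $\Gamma(\pm2\mathbf a)^L\Psi$.
* For any other $J$, the integral over $\mathbf y_j$ is $O(\epsilon\log\frac1\epsilon)$ if $j\in J$, $j-1\notin J$. It is $O(\log\frac1\epsilon)$ if $j\notin J$, $j-1\in J$, and $O(1)$ otherwise. The first case occurs at least once, so the limit is zero.

Thus
$$\Lambda_n(a)\Lambda_n(a+h)=\Gamma(\pm2\mathbf a)^L+(pq)^{L/2r}\Lambda_{n-1}(a+\tfrac\sigma2)\Lambda_{n+1}(a+\tfrac\tau2).$$
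By (A.6) and (A.7) this is (4.5) for real $\theta$. Lemma 2 extends it to the strip. ∎

## 5. The largest eigenvalue

### 5.1. Absence of zeros

Call $\sigma$ *regular* if $\Psi$ is a joint eigenvector, and every $Q_n$ is positive on $\mathbb R$ and has no zeros for $|\operatorname{Im}\theta|\le\pi/2$.

**Proposition 5.** *Every $\sigma$ in the upper half plane is regular.*

*Proof.* Conjugate the operators by the square root of the density of $\mu^{\otimes L}$, so that they act on a fixed Hilbert space. They and the $\psi_\varepsilon$ then depend continuously on $\sigma$. We show that the regular set is closed, open and nonempty.

At a regular point $Y_n\ge0$ on $\mathbb R$. So (4.5) gives $|Q_n|\ge1$ on the boundary of the strip, and the maximum principle for $1/Q_n$ gives the same bound inside. This bound and the eigenvalue equations pass to limits. The regular set is therefore closed.

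Lemma 2 and (4.5) show that a zero of $Q_n$ near the boundary forces a zero of $1+Y_n$ near $\mathbb R$. This gives the following criterion.

> (Z) Let $\Psi$ be a joint eigenvector and $0<\beta<\pi/4$. If $Q_n\ne0$ for $|\operatorname{Im}\theta|\le\pi/2-\beta$, and $1+Y_n\ne0$ for $|\operatorname{Im}\theta|\le\beta$, then $Q_n$ has no zeros for $|\operatorname{Im}\theta|\le\pi/2$.

At a regular point, the hypotheses of Lemma 1 hold, and so do those of (Z) for small $\beta$. Modulo the period, they involve only compact subsets of the open strip. They therefore persist for nearby $\sigma$, as does positivity on $\mathbb R$. The regular set is open. The next subsection shows that it is nonempty.

### 5.2. The limit of small nomes

Let $\sigma\to i\infty$ along the imaginary axis, and let $b=\operatorname{Im}a/\operatorname{Im}h\in[\frac18,\frac78]$. Give the spin $(x,m)$ the *height* $j\in\{0,\dots,r\}$ defined by $2m=\pm j\bmod2r$. The series in (2.1) and (2.2) tend to zero uniformly in the edge weights and in $\kappa_n$. Also
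$$(pq)^{\{j\}/2r}\,\tfrac\lambda2S\to\begin{cases}\frac12,&0<j<r,\\ \frac12|1-e^{4\pi ix}|^2,&j=0,r.\end{cases}$$
The limit is a probability density on the spins of height $j$. Let $e_j$ be the unit vector given by the product of its square roots over the $L$ sites.

Let $0\le n\le r$; negative $n$ is treated in the same way with $|n|$ in place of $n$. For an edge with heights $j,j'$ put
$$E=\sum_{\pm,\pm}\Big\{\frac{n\pm j\pm j'}2\Big\}-\{j\}-\{j'\}-\{n\}.$$
Each spin in (2.4) meets one edge of each type. Hence, up to a bounded factor, the conjugated kernel of $T_n(a)/\kappa_n(a)^L$ has modulus
$$\prod(pq)^{(1-b)E/4r}\prod(pq)^{bE/4r},$$
where the products are over the two types of edge.

For $-r\le k\le2r$ one has $\{k\}=k(r-k)+2r\operatorname{dist}(k,[0,r])$. Apply this to the four integers
$$\tfrac12(n+j+j'),\quad\tfrac12(n+j-j'),\quad\tfrac12(n-j+j'),\quad\tfrac12(j+j'-n).$$
The polynomial parts cancel in $E$. So $E\ge0$, with equality exactly when all four integers lie in $[0,r]$. This condition is the fusion rule of $su(2)_r$. Let $N_n$ be the corresponding matrix of zeros and ones. It satisfies $N_nd=d_nd$, where
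$$d_j=\frac{\sin\frac{\pi(j+1)}{r+2}}{\sin\frac\pi{r+2}},\qquad d_j^2=1+d_{j-1}d_{j+1}.\tag{5.1}$$

Suppose that both rows have constant height. Since the weights are even, we may take $m=j/2$ throughout one row and $m=j'/2$ throughout the other. The second arguments of $\Gamma$ on the two types of edge are then opposite, and the phases in (2.1) cancel around the row. Consequently the normalised operators are uniformly bounded, and
$$\kappa_n^{-L}(e_{j'},T_n(a)e_j)\to(N_n)_{j'j}$$
uniformly in $a$. In addition, $\kappa_0^{-L}T_0(h/2)$ tends in norm to the projection onto the span of the $e_j$.

Along any subsequence, $\psi_\varepsilon$ therefore has a limit point $\sum_jv_je_j$, with $v_j\ge0$ and $j\equiv\varepsilon\bmod2$. For $r\ge2$, $\psi_\varepsilon$ is an eigenvector of $T_2$, so $v$ is an eigenvector of $N_2$. This matrix is irreducible on each parity class, so $v$ is proportional to the restriction of $d$. For $r=1$ this is trivial. The even and odd parts of $d$ have the same norm, because $N_1$ is symmetric and exchanges them with the same factor $d_1$. Hence
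$$\kappa_n^{-L}(\psi_{\varepsilon+n},T_n(a)\psi_\varepsilon)\to d_{|n|}>0,\qquad|n|\le r.$$

Lemma 1 now applies, and $Q_n\to d_{|n|}$ uniformly for $|\operatorname{Im}\theta|\le3\pi/8$. By (A.7), $e^{-D}\to0$ uniformly for $|\operatorname{Im}\theta|\le\pi/8$. Thus $1+Y_n$ has a positive limit there. Criterion (Z) with $\beta=\pi/8$ shows that large imaginary $\sigma$ are regular. ∎

### 5.3. Proof of Theorem 1

It is convenient to allow any cycle $\mathbb Z_N$, and any functions $D_n$ with values in $[0,\infty]$:
$$\ell_n=\log(1+Y_n),\qquad Y_n=\exp[(\mathbf K\ell)_n-D_n].\tag{5.2}$$
Since $\int K=\frac12$, the operator $\mathbf K$ is the transition operator of a symmetric random walk on $\mathbb Z_N\times\mathbb R$.

**Lemma 6.** *Let $\ell$ be a bounded solution of (5.2), and suppose that $\bar\ell\ge\log(1+\exp[\mathbf K\bar\ell-D])$. Then $\ell\le\bar\ell$. In particular, there is at most one bounded solution.*

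*Proof.* Suppose that $\Delta=\sup(\ell-\bar\ell)>0$. Then $\bar\ell\ge\log(1+Ye^{-\Delta})$, so
$$\ell-\bar\ell\le\Delta-\log\Big(1+\frac{e^\Delta-1}{1+\sup Y}\Big).$$
Taking the supremum gives a contradiction. ∎

By Proposition 5, $\log Q_n$ is holomorphic and periodic in the closed strip, and real on $\mathbb R$. Take logarithms in (4.5) and solve by Fourier series. This gives $\log Q_n=K*\log(1+Y_n)$ for $|\operatorname{Im}\theta|<\pi/2$. So $\ell_n=\log(1+Y_n)$ is a bounded solution of (5.2) on $\mathbb Z_{2r}$. Uniqueness implies
$$\ell_{n+r}(\theta)=\ell_n(\theta)=\ell_n(\theta+P)=\ell_{-n}(-\theta).$$
Thus $\ell$ solves (3.1). Since $\|\mathsf T_L(\alpha)\|=Q_0(i\gamma)$, equation (3.3) follows. ∎

## 6. The scaling limit

Put $M(x)=-\log(1-e^{-x})$. Where $D_n$ is finite, (5.2) is equivalent to
$$\ell_n-(\mathbf K\ell)_n=M(\ell_n)-D_n.\tag{6.1}$$

### 6.1. A uniform bound

**Lemma 7.** *There are constants $C,R,D_*$, depending only on $r$, with the following property. Let $\theta_*\in\mathbb R$ and $\xi=(\theta-\theta_*)/(1+|\theta_0|)$. If $D\ge D_*$ for $|\xi|\le R$, then any bounded solution of (3.1) satisfies $\ell_n(\theta)\le C(1+|\xi|)^{1/2}$.*

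*Proof.* The step of the walk in $\xi$ is symmetric. Uniformly in $\theta_0$, it has exponential tails and variance bounded below. Let $f=(1+\xi^2)^{1/4}$. By Taylor's formula, $(1-\mathbf K)f$ is bounded, and it is at least $2\beta(1+|\xi|)^{-3/2}$ for large $|\xi|$, for some $\beta>0$.

Let $v_n=\{n\}e^{-\delta|\xi|}$. For $n\ne0$ one has $\{n-1\}+\{n+1\}=2\{n\}-2$. So for small $\delta$, $((1-\mathbf K)v)_n$ is at least $\frac12e^{-\delta|\xi|}$ when $n\ne0$, and at least $-2re^{-\delta|\xi|}$ when $n=0$.

Choose $B$, and then $R$, so large that
$$(1-\mathbf K)(f+Bv)\ge\beta(1+|\xi|)^{-3/2}$$
except when $n=0$ and $|\xi|\le R$. Choose $A$ so that $M(A+f)\le\beta(1+|\xi|)^{-3/2}$. For large $D_*$, the function $\bar\ell=A+f+Bv$ then satisfies $(1-\mathbf K)\bar\ell\ge M(\bar\ell)-\delta_{n,0}D$ everywhere. Apply Lemma 6. ∎

### 6.2. The dilogarithm formula

Let $\mathcal L(x)=\operatorname{Li}_2(x)+\frac12\log x\log(1-x)$. We use the identity of Kirillov and Reshetikhin (see [21]),
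$$\sum_{n=1}^{k-1}\mathcal L\left(\frac{\sin^2\frac\pi{k+2}}{\sin^2\frac{\pi(n+1)}{k+2}}\right)=\frac{\pi^2}6(c_k-1).\tag{6.2}$$

**Lemma 8.** *Let $\ell$ solve (5.2) on $\mathbb Z_N$, with $D_0=e^{-\theta}$ and $\ell_n(\theta)\le C(1+\max(\theta,0))^{1/2}$. Put $I=\int e^{-\theta}\ell_0\,d\theta$.*

*(a) If $D_n=0$ for all $n\ne0$, then $6I/\pi^2=c_N$.*

*(b) If $\ell$ is bounded, $D_k=\infty$ for one $k$ with $0<k<N$, and the other $D_n$ vanish, then $6I/\pi^2=c_k+c_{N-k}-c_N$.*

*Proof.* A dot denotes $d/d\theta$. Double integrals are over a point $(n,\theta)$ and the next point of the walk, and a prime denotes the value at the latter. This measure is symmetric in the two points. Put
$$\mathcal E(\theta)=\sum_n\mathbb E\,(\ell-\ell')^2,\qquad G(x)=\int_0^xM=\frac{\pi^2}6-\operatorname{Li}_2(e^{-x}),\qquad\mathcal G=\sum_nG(\ell_n)-\frac{\mathcal E}4,$$
where $\mathbb E$ averages over one step from $(n,\theta)$. Since $|\dot K|\le K$ and $\int\dot K=0$, differentiating (5.2) gives
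$$|\dot\ell_n|\le\mathcal E^{1/2}+e^{-\theta}\,Y_0/(1+Y_0).\tag{6.3}$$

Let $\chi$ equal $1$ on $[-U,U]$, vanish outside $[-2U,2U]$, and be linear in between. Symmetrising, and integrating by parts along simultaneous translations of the two points, gives
$$\iint\chi\,\dot\ell\,(\ell-\ell')=-\frac14\int\dot\chi\,\mathcal E+\frac12\iint(\chi-\chi')(\ell-\ell')\,\dot\ell.$$
By (6.1), the left side is also $\int\chi\,(\sum_nM(\ell_n)\dot\ell_n-e^{-\theta}\dot\ell_0)$. A node with $D_k=\infty$ has $\ell_k=0$ and is omitted from this sum. Another integration by parts yields
$$\int(\chi-\dot\chi)\,e^{-\theta}\ell_0=\frac1U\int_U^{2U}\mathcal G-\frac1U\int_{-2U}^{-U}\mathcal G-\frac12\iint(\chi-\chi')(\ell-\ell')\,\dot\ell.\tag{6.4}$$
As $U\to\infty$ the left side tends to $I$. The walk has exponential tails, so the last term is bounded by
$$\frac CU\int_{U/2\le|\theta|\le3U}\mathcal E^{1/2}\sum_n|\dot\ell_n|+o(1).\tag{6.5}$$

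*Ends at which $\ell$ is bounded.* These are $\theta\to-\infty$, and also $\theta\to+\infty$ in case (b). Any limit of translates of $\ell$ is a bounded solution in which each $D_n$ is $0$ or $\infty$. The nodes with $D_n=\infty$ cut the cycle into chains. On a chain of $k$ links, Lemma 6 forces $\ell_n=\log d_n^2$, where $d_n$ is given by (5.1) with $k$ in place of $r$. So $\ell$ converges and $\dot\ell\to0$, and such an end contributes nothing to (6.5).

In the limit, (6.1) gives $\mathcal E=2\sum\ell_nM(\ell_n)$, summed over the interior nodes of the chains. By (6.2), a chain of $k$ links therefore contributes to $\mathcal G$ the amount
$$\sum_{n=1}^{k-1}\Big(\frac{\pi^2}6-\mathcal L(d_n^{-2})\Big)=\frac{\pi^2}6(k-c_k).\tag{6.6}$$
In case (b) there is one chain of $N$ links at $+\infty$, and there are chains of $k$ and $N-k$ links at $-\infty$. This proves (b).

*The unbounded end.* In case (a), let $m=\liminf_{\theta\to\infty}\min_n\ell_n(\theta)$. Fatou's lemma gives $m\ge\log(1+e^m)$, so $m=\infty$. Hence $G(\ell_n)\to\pi^2/6$ and $\ell_nM(\ell_n)\to0$.

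Take a cutoff $0\le\zeta\le1$ that equals $1$ on $[U/2,3U]$, is supported in $[U/4,4U]$, and has $|\dot\zeta|\le4/U$. Multiply (6.1) by $\zeta^2\ell_n$ and symmetrise:
$$\frac12\int\zeta^2\mathcal E+\frac14\iint(\zeta^2-\zeta'^2)(\ell-\ell')(\ell+\ell')\le\sum_n\int\zeta^2\ell_nM(\ell_n)=o(U).$$
The growth bound gives $\iint(\zeta-\zeta')^2(\ell+\ell')^2=O(1)$. By Cauchy-Schwarz, the double integral above is $O((\int\zeta^2\mathcal E)^{1/2})$. It follows that $\int\zeta^2\mathcal E=o(U)$.

By (6.3), the error (6.5) tends to zero. The first average in (6.4) tends to $N\pi^2/6$. Subtracting (6.6) with $k=N$ proves (a). ∎

### 6.3. Proofs of Theorems 2 and 3

*Theorem 3(i).* Put $\theta_L=\log4L$. The function (3.2) satisfies $D(\theta)\ge e^{\theta_L-|\theta|}$. Lemma 7 applies for every $|\theta_*|\le\theta_L-O(1)$. Uniformly in $P$ and in large $L$, this gives
$$\ell_n(\theta)\le C\big(1+\max(|\theta|-\theta_L,0)\big)^{1/2},\qquad\ell_0(\theta)\le C\exp\big(-e^{\theta_L-|\theta|}\big)\quad\text{for }|\theta|\le\theta_L.\tag{6.7}$$
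Since $\ell_0$ is even, (3.3) and (6.7) imply
$$L\log\|\mathsf T_L(\alpha)\|=\frac{\cos\gamma}{2\pi}\int_{-\theta_L}^\infty e^{-\theta}\,\ell_0(\theta+\theta_L)\,d\theta+o(1),\tag{6.8}$$
and $\cos\gamma=\sin(\pi\alpha/\eta)$.

The translate $D(\theta+\theta_L)$ tends locally uniformly to $e^{-\theta}+\frac14\rho^2e^\theta$. By (6.7), the translates of $\mathbf K\ell$ are locally bounded and equicontinuous. So every subsequence of the translates of $\ell$ has a locally uniform limit point. This limit solves (3.1) with the limiting $D$, and dominated convergence applies in (6.8).

If $\rho=0$, Lemma 8(a) shows that the integral tends to $\pi^2c_r/6$.

If $\rho>0$, then $P/2-\theta_L$ is bounded. By (6.7) and periodicity, $\ell$ is uniformly bounded. The limit is therefore a translate of a bounded solution for $D=\rho\cosh\theta$, which is unique by Lemma 6. Its component $\ell_0$ is even, so the integral tends to $\frac12\int\rho\cosh\theta\,\ell_0=\pi^2c(\rho)/6$. A diagonal sequence now shows that $c(\rho)\to c_r$ as $\rho\to0$. ∎

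*Theorem 2.* By Appendix B, $\|\mathsf T^h_L(\alpha)\|$ is the limit of the elliptic norms as $P\to\infty$, with $L$, $\theta_0$ and $\alpha/\eta$ fixed. These norms are at least $1$, by (3.3). For each $L$, choose $P$ so large that the two logarithms differ by less than $L^{-2}$, and $8Le^{-P/2}<1/L$. Apply Theorem 3(i) with $\rho=0$. ∎

*Theorem 3(ii).* Every $\theta$ lies within $O(\theta_0)$ of a point $\theta_*$ allowed in Lemma 7. So $\ell$ is uniformly bounded. For $n\in\mathbb Z$ put
$$\tilde\ell_n(\theta)=\ell_n\big(\theta-n\theta_0-\log(2/\rho)\big).$$
These functions solve (5.2) on $\mathbb Z$ with zero shift, and $c(\rho)=\frac6{\pi^2}\int e^{-\theta}\tilde\ell_0$. The nonzero driving terms are
$$D_{jr}(\theta)=\rho\cosh\big(\theta-(j+x/2)r\theta_0\big).$$
They tend to $e^{-\theta}$ for $j=0$, to $0$ for $-l<j<0$, and to $\infty$ for $j=1$ and $j=-l$.

Pass to a limit point as before. It vanishes at the nodes $r$ and $-lr$, which may therefore be identified. This gives the situation of Lemma 8(b), with $N=(l+1)r$ and $k=r$. Dominated convergence applies because $\tilde\ell_0\le C\exp(-e^{-\theta})$. ∎

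## 7. Conclusion

The lens models have been solved on a cylinder of any width, and the hyperbolic model has been shown to have effective central charge $3r/(r+2)$. The discrete spin component thus changes the behaviour at large distances. The reason is visible in Section 5.2: the auxiliary transfer matrices $T_n$ deform the fusion matrices of $su(2)_r$, and their quantum dimensions enter the dilogarithm sum.

The results concern the largest eigenvalue. Convergence of the correlation functions to those of parafermionic Liouville theory is not proved here. A natural next step is to obtain the scaling dimensions from solutions of (4.5) that have zeros in the strip. For the multi-component lens models with gauge group $SU(N)$ [3, 19], the same reasoning suggests the value $r(N^2-1)/(r+N)$, but the required functional relations remain to be found.

## Appendix A. Properties of $\Gamma(z,m)$ and $\kappa_n(a)$

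**The function $\Gamma$.** The following properties come from (2.1) and the product form of $\Gamma$; see [19, Section 2] and [1, Appendix C].

*(i) Symmetries.*
$$\Gamma(\mathbf z)\Gamma(2\mathbf h-\mathbf z)=1,\qquad\overline{\Gamma(z,m)}=\Gamma(-\bar z,-m),\qquad\Gamma(z+1,m)=e^{-\pi i\{m\}/r}\,\Gamma(z,m).\tag{A.1}$$
For $\mathbf x=(x,m)$, the shift $x\to x+1$ multiplies $W_{(a,n/2)}(\mathbf x,\mathbf y)$ by $e^{4\pi inm/r}$. The integers $n$ at each integrated spin sum to zero, so the integrands above are periodic.

*(ii) Poles.* For $-\operatorname{Im}h<\operatorname{Im}z<2\operatorname{Im}h$, there are no zeros, and the only poles are simple poles at $\mathbf z\equiv0$. Near the origin,
$$\Gamma(z,0)\sim\frac i{2\pi\lambda z}.\tag{A.2}$$

*(iii) Theta functions.* Put $\mathsf e(z,m)=e^{2\pi i(z-m)/r}$ for real $m$, and
$$[\mathbf z]=\mathsf e(-\mathbf z/2)\frac{\Gamma(\mathbf z+\mathbf p)}{\Gamma(\mathbf z)},\qquad[\mathbf z]'=\mathsf e(-\mathbf z/2)\frac{\Gamma(\mathbf z+\mathbf q)}{\Gamma(\mathbf z)}.\tag{A.3}$$
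Both functions are odd and entire, and
$$[\mathbf z+\mathbf q]=-\mathsf e(-\mathbf z-\tfrac{\mathbf q}2)[\mathbf z],\qquad[\mathbf z+\mathbf p]'=-\mathsf e(-\mathbf z-\tfrac{\mathbf p}2)[\mathbf z]',\qquad S(\mathbf z)=-[2\mathbf z][2\mathbf z]'.\tag{A.4}$$
Up to a constant factor,
$$[z,m]=(-1)^{m^2}e^{\pi i((1+\tau)m^2-2zm)/r}\,\vartheta_1\big(\pi(z-m\tau)\,|\,r\tau\big).$$
The exponent is a quadratic form in $(z,m)$, so Weierstrass's three-term identity holds. For $\sum_{i=1}^4\mathbf t_i=0$ it reads
$$\prod_i[\mathbf t_i+\mathbf z]-\prod_i[\mathbf t_i-\mathbf z]=[2\mathbf z][\mathbf t_1+\mathbf t_2][\mathbf t_1+\mathbf t_3][\mathbf t_1+\mathbf t_4].\tag{A.5}$$

**The function $\kappa_n$.** As $k\to\infty$, $u_{n,k}$ equals $1+O(|p|^k)$ for $n=0,r$, and $O(|p|^k)$ otherwise. So $\kappa_n$ has no zeros for $-\frac14<\operatorname{Im}a/\operatorname{Im}h<\frac54$. Its poles there are simple, and lie at $2\mathbf a\equiv0$ and $2\mathbf a\equiv2\mathbf h$. It is positive on the line $\operatorname{Im}a=\frac12\operatorname{Im}h$. Comparing (2.1) and (2.2) gives
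$$\kappa_n(a)\kappa_n(a+h)=\Gamma(\pm2\mathbf a).\tag{A.6}$$
With indices taken modulo $r$, direct substitution gives
$$p^ku_{n-1,k}+q^ku_{n+1,k}-(1+(pq)^k)u_{n,k}=-\delta_{n,0}(1-(pq)^k),$$
$$\{n-1\}+\{n+1\}-2\{n\}=2r\delta_{n,0}-2.$$
Hence, for $w=e^{4\pi ia}=e^{2\pi i\theta/P}$,
$$(pq)^{1/2r}\,\frac{\kappa_{n-1}(a+\frac\sigma2)\kappa_{n+1}(a+\frac\tau2)}{\kappa_n(a)\kappa_n(a+h)}=\left[(pq)^{1/2}\exp\Big(-\sum_{k\ge1}\frac{1-(pq)^k}{1+(pq)^k}\,\frac{w^k+w^{-k}}k\Big)\right]^{\delta_{n,0}}=e^{-D_n(\theta)/L}.\tag{A.7}$$
The last equality is Poisson summation. It uses $pq=e^{-2\pi^2/P}$, and the Fourier transform $(2\pi/s)\tanh(\pi s/2)$ of $-\log\tanh^2(\theta/2)$. As $pq\to0$ with $|\operatorname{Im}\theta|\le\pi/8$, the bracket is $(pq)^{1/2}(1-w)(1-w^{-1})(1+o(1))=O((pq)^{3/8})$.

## Appendix B. Hyperbolic limit

Here $\alpha,\eta$ are the parameters of Section 2.2. Take $\sigma=i\omega_1\epsilon/\pi$, so that the elliptic crossing parameter is $\epsilon\eta$, and $\theta_0$ does not depend on $\epsilon$. We show that, for fixed $L$,
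$$\lim_{\epsilon\to0}\|\mathsf T_L(\epsilon\alpha)\|=\|\mathsf T^h_L(\alpha)\|<\infty.\tag{B.1}$$

Write the continuous elliptic spin as $\epsilon x/\pi$, so that $x$ has period $\Omega=\pi/\epsilon$. Put $\nu=2\pi/(r\omega_1\omega_2)$. The function $F_m(s)-\alpha/(r\omega_1\omega_2s^2)$ is holomorphic in a strip about $\mathbb R$, and is $O(s^{-2})$ there. Its value at $0$ is $-2\alpha\{m\}/r$, plus a constant independent of $m$. Its integral $R_m(x)$ against $e^{2isx}$ is continuous and decays exponentially, and $f_m(x)=R_m(x)-\nu\alpha|x|$.

Poisson summation in (2.1), with $a=i\epsilon(\eta-\alpha)/\pi$, gives for $|x|\le\Omega$
$$\log|\Gamma(a+\epsilon x/\pi,m)|^2=\nu\alpha\Big(\frac\Omega6-|x|+\frac{x^2}\Omega\Big)+\sum_{l\in\mathbb Z}R_m(x+l\Omega)+O(\epsilon).$$
Similarly, Jacobi's imaginary transformation gives for $|x|\le\Omega/2$
$$S(\epsilon x/\pi,m)=\exp\Big\{-\nu\eta\Big(\frac\Omega6-2|x|+\frac{4x^2}\Omega\Big)+O(\epsilon)\Big\}\prod_{l\in\mathbb Z}s_m(x+l\Omega/2).$$
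Here $s_m(x)=4e^{-2\nu\eta|x|}\,|\sinh\frac{2\pi}r(x/\omega_1+im)|^2$ is bounded and tends exponentially to $1$. Both $O(\epsilon)$ terms are independent of $x$ and $m$. As in [1, Section 3.2],
$$\kappa_0(a)\sim e^{\nu\eta\Omega/12}\,\kappa^h(\alpha)\kappa^h(\eta-\alpha),\qquad\frac{\lambda\epsilon}\pi\sim\frac{e^{-\nu\eta\Omega/12}}{r|\omega_1|}.$$

Restrict the spins to the fundamental domain $0\le x\le\Omega/2$, and conjugate by the square root of the density. Each spin meets one edge with parameter $\alpha$, and one with parameter $\eta-\alpha$. So the divergent constants cancel, and so do the linear and quadratic terms in single spins. What remains is a convergent constant times a product of the following factors. A spin contributes $\prod_ls_m(x+l\Omega/2)^{1/2}$. An edge with parameter $\alpha'\in\{\alpha,\eta-\alpha\}$ contributes
$$\exp\Big\{-\nu\alpha'|x-x'|+\sum_l\big(R_{m-m'}(x-x'+l\Omega)+R_{m+m'}(x+x'+l\Omega)\big)\Big\},$$
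with $R$ evaluated at the parameter $\alpha'$. Keeping only $l=0$, with the limiting constant, gives the conjugated hyperbolic kernel on $x\ge0$. Three facts follow.

1. Both kernels are bounded by $C\prod_{\rm edges}e^{-\delta|x-x'|}$ for some $\delta>0$, uniformly in $\epsilon$. By Schur's test, both operators are bounded.
2. Their ratio tends uniformly to $1$ when all spins are at most $5\Omega/12$.
3. The elliptic kernel is invariant under $(x,m)\to(\Omega/2-x,-m)$, applied to all spins.

Let $\Pi$ be multiplication by the indicator of $x_1\le\Omega/3$, and extend the elliptic kernel by zero. Facts 1 and 2, with Schur's test, give $\|\Pi(\mathsf T_L-\mathsf T^h_L)\Pi\|\to0$. Therefore $\|\Pi\mathsf T_L\Pi\|\to\|\mathsf T^h_L\|$, which proves the lower bound in (B.1).

For the upper bound, let $\vartheta(x)$ rise linearly from $0$ to $\pi/2$ on $[\Omega/6,\Omega/3]$, and be constant elsewhere. Put $\chi_1=\cos\vartheta(x_1)$ and $\chi_2=\sin\vartheta(x_1)$. The kernel of $\mathsf T_L-\sum_i\chi_i\mathsf T_L\chi_i$ is that of $\mathsf T_L$ multiplied by $1-\cos(\vartheta(x_1)-\vartheta(z_1))$. By fact 1, its norm is $O(\Omega^{-2})$. By fact 3 and $\chi_1^2+\chi_2^2=1$,
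$$\Big\|\sum_i\chi_i\mathsf T_L\chi_i\Big\|\le\|\Pi\mathsf T_L\Pi\|.$$
This proves (B.1). ∎
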